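\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Reg}{\mathcal{R}\mathrm{eg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}

\begin{document}

\title[Torsion and volume form: a short proof]{Non abelian Reidemeister torsion
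and the Casson-type volume form of a knot: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular part of the $\SU$-representation space of a knot group carries two
volume forms, one given by a sign-determined Reidemeister torsion
(Section~\ref{Torsion}) and one built from a plat in the manner of Casson
(Section~\ref{Vol}). Dubois proved that they coincide. We derive this, with its
sign and at every regular representation, from a single block triangular
determinant (Sections~\ref{Axial} and~\ref{Proof}). The computation also
identifies the normalization under which the equality holds
(Section~\ref{Comparison}).
\end{abstract}

\maketitle

\section*{Introduction: Motivation and Main ideas}

Let $K\subset S^3$ be a knot, with exterior $M_K$ and group $G_K$. Call an
irreducible representation $\rho:G_K\to\SU$ \emph{regular} when the twisted
cohomology group $H^1_\rho(M_K)=H^1(M_K;\su_{Ad\circ\rho})$ is a line. By
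Heusener and Klassen~\cite[Proposition~1]{HK}, the conjugacy classes of regular
representations form a $1$-manifold $\Reg(K)$; its tangent line at $[\rho]$ is
$H^1_\rho(M_K)$. This note concerns two volume forms on $\Reg(K)$.

The first one, $\tau^K$, is a Reidemeister torsion. Witten~\cite{Witten} used
torsion as a volume form for surface groups, and Heusener and Porti~\cite{HP}
studied the case with boundary. For knots, Dubois~\cite{D1} defined $\tau^K$ by
combining Turaev's sign refinement~\cite{T1,T2} with Porti's basis of
$H^2_\rho(M_K)$~\cite{Porti}. Kitayama~\cite{Kit} extended it to knots in
rational homology spheres.

The second one, $\omega^K$, goes back to Casson's invariant and to its version
for knots by Lin~\cite{Lin}. Heusener~\cite{Heu} used a plat to exhibit
$\Reg(K)$ as a transverse intersection and so oriented it.
Dubois~\cite{D1,D2} refined this orientation to a volume form, and then proved
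the following result~\cite[Theorem~7.1]{D1}.

\begin{maintheorem*}[Theorem~\ref{T:main}]
The forms $\tau^K$ and $\omega^K$ agree at every regular representation.
\end{maintheorem*}

One point of the statement needs care. The construction of $\omega^K$ involves
a $1$-form on the interval $(-2,2)$ of traces $z=2\cos\theta$ of the meridian.
The equality holds for the angle form $dz/\sqrt{4-z^2}=-d\theta$. For the form
$dz$ it must be replaced by $\omega^K=2\sin\theta\cdot\tau^K$.
Theorem~\ref{T:main} treats all choices at once.

The proof in~\cite[Sections~8--10]{D1} is the only one we know of. It passes
through a series of auxiliary complexes and applies the multiplicativity of the
sign-determined torsion six times. It also separates two cases, according to
whether $\theta$ is a local coordinate at $[\rho]$, and computes the torsion of
a real Mayer--Vietoris sequence with explicit matrices.

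Our argument runs as follows. A twisted cochain assigns a vector of $\su$ to
each meridian $g$ in a generating set. Keep only the component of this vector
along the axis of $\rho(g)$. This projection carries the twisted coboundary to
the untwisted one, so the determinant defining the twisted torsion is block
triangular. One block gives $\omega^K$. The other gives the torsion of the real
cochain complex of $M_K$. That number is $\pm1$ and is precisely Turaev's
correcting sign, so it appears squared and never has to be computed. No
multiplicativity formula and no distinction of cases are needed.

The axial components are taken from Dubois, who also relates them to real
cohomology~\cite[Lemma~8.4 and Section~9.3]{D1}. What is new is to apply them
once, directly to the complex that defines the torsion. The idea of extracting a
torsion from the volume forms attached to a splitting is due, for closed
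manifolds, to Johnson~\cite{Johnson}. We use no lemma of~\cite{D1} without
proof. Apart from the description of $\Reg(K)$ above, the only outside input is
the simple homotopy invariance of the sign-determined torsion, which is what
makes $\tau^K$ well defined.

Section~\ref{RepSp} fixes the notation, and Sections~\ref{Torsion}
and~\ref{Vol} recall the two definitions. The theorem is stated in
Section~\ref{Comparison} and proved in Sections~\ref{Axial} and~\ref{Proof}.
Numbered references to~\cite{D1} follow the arXiv version.

\section{Representation spaces and twisted derivations}\label{RepSp}

\subsection{Some notation}
We regard $\su$ as the space of pure quaternions, with the scalar product
$\langle x,y\rangle=-\frac12\Tr(xy)$ and the volume form $\eta$ such that
$\eta(\ii,\jj,\kk)=1$. The product volume form on $\su^N$ or on $\IR^N$ is
written $\det$. Bold letters such as $\bx$ stand for ordered families of
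vectors.

Let $0\to E'\to E\xrightarrow{j}E''\to0$ be exact. Volume forms
$\Omega',\Omega,\Omega''$ on the three terms are \emph{compatible} if
$\Omega(\bx',\bx)=\Omega'(\bx')\,\Omega''(j\bx)$ whenever $\bx'$ is a basis of
$E'$. Any two of them determine the third, and we write
$\Omega'=\Omega/\Omega''$.

Given a representation $\rho$ in $\SU$, put $g\circ q=Ad_{\rho(g)}q$. If
$\rho(g)\neq\pm1$, define its \emph{angle} $\theta(g)\in(0,\pi)$ and its
\emph{axis}, a unit vector $P(g)\in\su$, by
$\rho(g)=\cos\theta(g)+\sin\theta(g)\,P(g)$. Note that $P(g^{-1})=-P(g)$.

\subsection{Twisted derivations}
Let $F$ be a free group on $N$ generators and $\rho:F\to\SU$. A
\emph{derivation} is a map $x:F\to\su$ with $x(gh)=x(g)+g\circ x(h)$.
Evaluation on the generators identifies the space $\Der(F)$ of derivations with
$\su^N$. It is the tangent space at $\rho$ to $\mathrm{Hom}(F,\SU)=\SU^N$, a
path of representations having velocity $x(g)=\dot\rho(g)\rho(g)^{-1}$.
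Conjugation by $\exp(sq)$ has as velocity the \emph{inner derivation}
$g\mapsto q-g\circ q$.

\begin{lemma}[cf.\ {\cite[Claim~4.3 and Lemma~8.4]{D1}}]\label{L:angle}
If $\rho(g)\ne\pm1$, the linear form $a_g(x)=\langle x(g),P(g)\rangle$ on
$\Der(F)$ is the differential of the function $\theta(g)$. Hence $a_{g'}=a_g$
when $g'$ is conjugate to $g$ or to $g^{-1}$.
\end{lemma}

\begin{proof}
Differentiating $2\cos\theta(g)=\Tr\rho(g)$ gives
\[
-2\sin\theta(g)\,\dot\theta(g)=\Tr\bigl(x(g)\rho(g)\bigr)=-2\sin\theta(g)\,a_g(x).
\]
The functions $\theta(g')$ and $\theta(g)$ are equal, because the traces are.
\end{proof}

\subsection{Plat decomposition}\label{Plat}
Orient $K$ and present it as a $2n$-plat in the oriented sphere
$\IR^3\cup\{\infty\}$. A horizontal sphere cuts $K$ into $n$ lower arcs and $n$
upper arcs. It splits the exterior as $M_K=B_1\cup_SB_2$, where $B_1$ (below)
and $B_2$ (above) are handlebodies and $S$ is a sphere with $2n$ holes.

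The group $\pi_1(B_i)$ is free on meridians $t^{(i)}_1,\dots,t^{(i)}_n$, one
for each arc, each having linking number $+1$ with $K$. Moreover
$\pi_1(S)=\langle s_1,\dots,s_{2n}\mid s_1\cdots s_{2n}\rangle$, where $s_j$ is
the $j$th boundary circle joined to the base point by a tail. As
in~\cite[Section~3.2]{D2}, $s_j$ has linking number $+1$ with the downward
vertical line through the hole.

Put $\eps_j=1$ if $K$ runs downwards through the $j$th hole, and $\eps_j=-1$
otherwise. Let $t_{i,j}$ be the generator of $\pi_1(B_i)$ whose arc ends at
this hole, and let $\kappa_i:\pi_1(S)\to\pi_1(B_i)$ be induced by inclusion.
Then
\begin{equation}\label{E:conj}
\kappa_i(s_j)\text{ is conjugate in $\pi_1(B_i)$ to }t_{i,j}^{\,\eps_j}.
\end{equation}
The two ends of an arc carry opposite signs, so $\eps_1\cdots\eps_{2n}=(-1)^n$.

From now on $\rho:G_K\to\SU$ is regular. The groups $\pi_1(S)$ and $\pi_1(B_i)$
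map onto $G_K$, so the restrictions of $\rho$ to them are irreducible. All the
generators above have the same angle $\theta\in(0,\pi)$. Let $F_{\mathcal S}$
be the free group on $s_1,\dots,s_{2n}$, and set
\[
V=\Der(\pi_1B_1)\oplus\Der(\pi_1B_2)=\su^{2n},\qquad
U=\Der(F_{\mathcal S})=\su^{2n}.
\]
Define $\psi:U\to\su$ by $\psi(y)=y(s_1\cdots s_{2n})$. Its kernel is
$W=\Der(\pi_1S)$, which has the coordinates $y(s_1),\dots,y(s_{2n-1})$.
Finally, let
\[
\Delta:V\to W,\qquad \Delta(x_1,x_2)=x_1\kappa_1-x_2\kappa_2 .
\]

\section{Non abelian Reidemeister torsion}\label{Torsion}

\subsection{The two cochain complexes}
Thicken $S$ to a collar $S\times[1,2]$ with $S\times\{i\}\subset B_i$. Since
$S$ is a disk with $2n-1$ bands, $M_K$ is obtained from $B_1\sqcup B_2$ by
attaching one $1$-handle and $2n-1$ $2$-handles. So $M_K$ has the simple
homotopy type of the $2$-complex $X$ of the presentation
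\[
G_K=\bigl\langle t^{(1)}_1,\dots,t^{(1)}_n,t^{(2)}_1,\dots,t^{(2)}_n\bigm|
\kappa_1(s_j)\kappa_2(s_j)^{-1},\ 1\le j\le 2n-1\bigr\rangle .
\]
The $j$th $2$-cell is $s_j\times[1,2]$, with the product orientation. The
twisted and the real cochain complexes of $X$ are
\[
\mathscr X=\bigl(\su\longrightarrow V\xrightarrow{\ \Delta\ }W\bigr),\qquad
\mathfrak X=\bigl(\IR\xrightarrow{\ 0\ }\IR^{2n}\xrightarrow{\ \delta'\ }\IR^{2n-1}\bigr).
\]
With the sign convention of~\cite[Section~4.3]{D1}, the first map of
$\mathscr X$ sends $q$ to its inner derivation. By~\eqref{E:conj}, $\delta'$
consists of the first $2n-1$ coordinates of the map
\begin{equation}\label{E:delta}
\delta:\IR^{2n}\to\IR^{2n},\qquad
(\delta\xi)_j=\eps_j\bigl(\xi(t_{1,j})-\xi(t_{2,j})\bigr).
\end{equation}
The group $H^1(X;\ZZ)=\ker\delta'\cap\ZZ^{2n}$ is generated by the class
$m^*=(1,\dots,1)$ dual to the meridian, and $H^2(X;\ZZ)=0$. As $\rho$ is
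irreducible, $H^0_\rho(M_K)=0$. Thus $\dim\ker\Delta=4$, and $H^2_\rho(M_K)$ is
a line because $\chi(X)=0$.

\subsection{Definition of the form $\tau^K$}
Let $C_2\to C_1\to C_0$ be a complex of based real vector spaces, with bases
$\mathbf h_i$ of its homology groups $H_i$, represented by cycles. Choose
families $\by_i$ in $C_i$ such that $\partial\by_i$ is a basis of
$\partial C_i$. The sign-determined torsion is
\begin{equation}\label{E:Tor}
\Tor(C)=(-1)^{\sum_k\alpha_k\beta_k}\prod_i
\det(\partial\by_{i+1},\mathbf h_i,\by_i)^{(-1)^{i+1}},
\end{equation}
where $\alpha_k=\sum_{i\le k}\dim C_i$ and $\beta_k=\sum_{i\le k}\dim H_i$. It
is independent of the $\by_i$. We apply it to $\mathscr X$ and $\mathfrak X$,
graded by $C_i=C^{2-i}$ and based by the coordinates above.

Orient $\partial M_K$ by the pair $(m,l)$, where $m$ is the positive meridian
and $l$ is parallel to $K$; equivalently, put the inward normal last. The axis
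$P(m)$ is fixed by the peripheral subgroup, so it defines a parallel section
$P^\rho$ over $\partial M_K$. For a $2$-cochain $y\in W$, set
\[
\Phi(y)=\bigl\langle P^\rho\cup[y]|_{\partial M_K},\,[\partial M_K]\bigr\rangle .
\]
This linear form is non zero (\cite[Corollary~3.23]{Porti}, or
Subsection~\ref{Ref} below). Fix $h\in W$ with $\Phi(h)=1$; its class is the
reference generator of $H^2_\rho(M_K)$. For $v\ne0$ in $H^1_\rho(M_K)$, the
definition of~\cite[Section~5.3]{D1} is
\begin{equation}\label{E:tau}
\tau^K_\rho(v)=\operatorname{sgn}\Tor(\mathfrak X)\cdot\Tor(\mathscr X).
\end{equation}
Here the cohomology of $\mathfrak X$ is based by $1$ and $m^*$, and that of
$\mathscr X$ by $v$ and $h$. The product~\eqref{E:tau} is unchanged when $X$ is
replaced by any other $2$-complex simple homotopy equivalent to $M_K$
(see~\cite{T1,T2}).

\section{The volume form associated to a plat}\label{Vol}

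We recall the construction of~\cite[Sections~6.4--6.5]{D1}. For a free group on
$N$ given generators, consider the representations under which these
generators have a common trace in $(-2,2)$. The trace and the axes identify
this space with $(-2,2)\times(S^2)^N$. Give it the product of a volume form
$\lambda$ on $(-2,2)$ and of $N$ copies of a rotation invariant area form $\nu$
on $S^2$. The scale of $\nu$ will play no role.

For $\pi_1(B_1)$, $\pi_1(B_2)$ and $F_{\mathcal S}$ we obtain manifolds $R_1$,
$R_2$, $R_D$ with volume forms $\Omega_1$, $\Omega_2$, $\Omega_D$. The map
$R_D\to\SU$ given by evaluation on $s_1\cdots s_{2n}$ has differential $\psi$
at $\rho$, and is a submersion there. Near $\rho$, its fibre $R_S$ over $1$
therefore has the volume form $\Omega_S=\Omega_D/\eta$.

Now let $R$ be one of $R_1,R_2,R_S$, with form $\Omega$, and let $\widehat R$ be
the quotient of its irreducible part by conjugation. Inner derivations give an
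exact sequence $0\to\su\to T_\rho R\to T_{[\rho]}\widehat R\to0$. Let
$\widehat\Omega$ be the form on $\widehat R$ compatible with $\eta$ and
$\Omega$. Since $\rho$ is regular, the sequence
\begin{equation}\label{E:exact}
0\to H^1_\rho(M_K)\longrightarrow
T_{[\rho]}\widehat R_1\oplus T_{[\rho]}\widehat R_2
\xrightarrow{\ \Delta\ }T_{[\rho]}\widehat R_S\to0
\end{equation}
is exact, and one sets
\begin{equation}\label{E:omega}
\omega^K_{[\rho]}=(-1)^n\,(\widehat\Omega_1\wedge\widehat\Omega_2)/\widehat\Omega_S .
\end{equation}
The submersion property and the exactness of~\eqref{E:exact} are due to
Heusener~\cite{Heu}; both are reproved in Lemma~\ref{L:axial}. In~\cite{D1} the
two maps in~\eqref{E:exact} have the opposite sign on the second summand. This
makes no difference, as that summand has even dimension $2n-2$.

\section{Comparison}\label{Comparison}

\subsection{The statement}
Use $\theta$ as a coordinate on $(-2,2)$ through $z=2\cos\theta$, and write
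$\lambda=-f(\theta)\,d\theta$.

\begin{theorem}\label{T:main}
For every knot $K\subset S^3$, every plat presentation of $K$ and every regular
representation $\rho$ with meridian angle $\theta$,
\[
\omega^K_{[\rho]}=f(\theta)\,\tau^K_\rho .
\]
In particular $\omega^K=\tau^K$ on $\Reg(K)$ for the angle form
$\lambda=dz/\sqrt{4-z^2}$.
\end{theorem}

\subsection{Remarks and consequences}
\begin{enumerate}
\item In~\cite{D1}, $\lambda$ is only described as the usual form on $(-2,2)$.
The proof there measures this direction by axial components, that is, by the
angle, and the theorem has to be read accordingly. For $\lambda=dz$ we get
$f=2\sin\theta$, so the two forms define the same orientation but are not
equal. For instance $f>1$ along the arc $\pi/6<\theta<5\pi/6$ of regular
representations of the trefoil.
\item Two of our conventions affect the overall sign only. Negating the first
map of $\mathscr X$, as is done in the example of~\cite[Section~5.4]{D1},
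replaces $\be$ by $-\be$ in~\eqref{E:twisted} below. Orienting the loops $s_j$
the other way reverses the sign in Lemma~\ref{L:Phi}. After either change, the
equality $\omega^K=\tau^K$ holds for $\lambda=d\theta$.
\item The proof does not use the fact that~\eqref{E:omega} is independent of
the plat. This fact is thus a corollary, as Dubois points out in~\cite{D2}.
\end{enumerate}

\section{The axial projection}\label{Axial}

\subsection{Twisted and real coboundaries}
Define surjections $a:V\to\IR^{2n}$ and $b:U\to\IR^{2n}$ by
\[
a(x_1,x_2)\bigl(t^{(i)}_k\bigr)=a_{t^{(i)}_k}(x_i),\qquad
b(y)_j=\eps_j\,a_{s_j}(y).
\]
Let $\mu_i\in\IR^{2n}$ equal $1$ on the generators of $\pi_1(B_i)$ and $0$ on
the others. Put $\eps=(\eps_1,\dots,\eps_{2n})$, and let
$\Sigma:\IR^{2n}\to\IR$ be the sum of the coordinates. Since the ends of an arc
have opposite signs,
\[
m^*=\mu_1+\mu_2,\qquad \delta\mu_1=\eps=-\delta\mu_2,\qquad \Sigma\delta=0 .
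\]
The manifolds $R_1,R_2,R_D$ are defined by equalities between angles. By
Lemma~\ref{L:angle}, the tangent spaces at $\rho$ to $R_1\times R_2$ and to
$R_D$ are
\[
V'=a^{-1}(\IR\mu_1+\IR\mu_2)\qquad\text{and}\qquad U'=b^{-1}(\IR\eps).
\]

\begin{lemma}\label{L:axial}
\begin{enumerate}
\item We have $b\Delta=\delta a$.
\item The map $\psi$ sends $\ker b$ onto $\su$. Hence $T_\rho R_S=U'\cap W$.
\item We have $\ker\Delta\subset V'$ and $\Delta V'=U'\cap W$.
Hence~\eqref{E:exact} is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{E:conj} and Lemma~\ref{L:angle},
$a_{s_j}(x_i\kappa_i)=a_{\kappa_i(s_j)}(x_i)=a_{t_{i,j}}(x_i)$. Compare
with~\eqref{E:delta}.

(2) With $g_j=s_1\cdots s_{j-1}$ we have $\psi(y)=\sum_jg_j\circ y(s_j)$. So
$\psi(\ker b)$ is the sum of the planes $(g_j\circ P(s_j))^\perp$. If these
planes were all equal, induction on $j$ would give $P(s_j)=\pm P(s_1)$ for all
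$j$, and $\rho$ would be abelian.

(3) By (1), $\Delta V'\subset U'\cap W$, and $\Delta x=0$ implies
$ax\in\ker\delta=\IR m^*$. Now $\dim V'=4n+2$ and $\dim\ker\Delta=4$, while
$\dim(U'\cap W)=4n-2$ by~(2). So the inclusion is an equality. Dividing by the
inner derivations gives~\eqref{E:exact}.
\end{proof}

\subsection{The reference generator}\label{Ref}

\begin{lemma}\label{L:Phi}
For all $y\in W$ we have $\Phi(y)=-\Sigma\,b(y)$.
\end{lemma}

\begin{proof}
The $2$-cells of $X$ are the products $s_j\times[1,2]$, so the $2$-cochain $y$
is the product of the $1$-cocycle $y$ of $S$ with the interval. Its class is
therefore represented by a cocycle that vanishes on $B_1\cup B_2$ and takes the
value $y(\gamma)$ on $\gamma\times[1,2]$ for every based loop $\gamma$ in $S$,
including $\gamma=s_{2n}$. Only the $2n$ annuli of $\partial S\times[1,2]$
contribute to $\Phi(y)$.

Transported along the tail of $s_j$, the section $P^\rho$ becomes the axis
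$\eps_jP(s_j)$ of the positive meridian $s_j^{\eps_j}$. The two passages along
the tail are paired with the same vector and cancel. Thus the $j$th annulus,
with its product orientation $(s_j,\text{up})$, contributes
$\langle y(s_j),\eps_jP(s_j)\rangle=b(y)_j$. Along this annulus the pair
$(m,l)$ is $\eps_j\cdot(s_j,\text{down})$, which defines the opposite
orientation for both values of $\eps_j$.
\end{proof}

Lemma~\ref{L:axial}(2) gives $b(W)=\IR^{2n}$, so $\Phi$ is indeed non zero.

\subsection{Splitting the volume forms}
Let $P_1,\dots,P_N$ be unit vectors in $\su$, and let $p:\su^N\to\IR^N$ take
the components along them. On $\ker p=\bigoplus_kP_k^\perp$, let $\sigma$ be
the product of the area forms $\eta(P_k,\cdot,\cdot)$. Let $L\subset\IR^N$ be a
subspace with basis $\bl$. Define a volume form $w$ on $p^{-1}(L)$ by
$w(\tilde\bl,\bn)=\sigma(\bn)$, where $\tilde\bl$ lifts $\bl$ and $\bn$ is a
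basis of $\ker p$.

\begin{lemma}\label{L:split}
If $\bx$ is a basis of $p^{-1}(L)$ and $\bu$ consists of $N-\dim L$ vectors of
$\su^N$, then $\det(\bx,\bu)=w(\bx)\det(\bl,p\bu)$.
\end{lemma}

\begin{proof}
Both sides are alternating multilinear in $\bx$, so we may take
$\bx=(\tilde\bl,\bn)$. Forms of even degree commute with all forms, hence the
volume form of $\su^N$ is the product of $p^*\det$ and $\sigma$. As $\bn$ has
an even number of terms, we get
$\det(\tilde\bl,\bn,\bu)=\det(\tilde\bl,\bu,\bn)=\det(\bl,p\bu)\,\sigma(\bn)$.
\end{proof}

Apply the lemma to $V$ with $p=a$ and $\bl=(\mu_1,\mu_2)$, and to $U$ with
$p=(a_{s_j})_j$ and the single vector $\bl=(1,\dots,1)$. We obtain volume forms
$w_V$ on $V'$ and $w_U$ on $U'$. In the second case, multiply the $j$th row by
$\eps_j$ and recall that $\prod\eps_j=(-1)^n$. The results are
\begin{align}
\det(\bx,\bu)&=w_V(\bx)\,\det(\mu_1,\mu_2,a\bu)
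&&\text{for a basis $\bx$ of $V'$},\label{E:V}\\
\det(\bx,\bu)&=(-1)^n\,w_U(\bx)\,\det(\eps,b\bu)
&&\text{for a basis $\bx$ of $U'$}.\label{E:U}
\end{align}

These forms are proportional to those of Section~\ref{Vol}. Indeed, for a
generator $g$, the plane $P(g)^\perp$ is the tangent plane to the conjugacy
class of $\rho(g)$. On it $\nu$ induces $c\,\eta(P(g),\cdot,\cdot)$, and by
invariance the constant $c\neq0$ depends only on $\theta$. By
Lemma~\ref{L:angle}, the coordinates dual to $\bl$ are the differentials of the
angles. Hence, with $f=f(\theta)$,
\begin{equation}\label{E:scale}
\Omega_1\wedge\Omega_2=f^2c^{2n}\,w_V,\qquad \Omega_D=-f\,c^{2n}\,w_U .
\end{equation}

\section{Proof of Theorem~\ref{T:main}}\label{Proof}

Represent a non zero class of $H^1_\rho(M_K)$ by $v\in\ker\Delta$. Let $\be_i$
be the triple of inner derivations of $\pi_1(B_i)$ given by $\ii,\jj,\kk$, seen
in $V$. Then $\be=\be_1+\be_2$ is the image of $(\ii,\jj,\kk)$ under the first
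map of $\mathscr X$, and $-\Delta\be_2$ is the corresponding triple for
$\pi_1(S)$. Using Lemma~\ref{L:axial}, choose:
\begin{itemize}
\item a basis $(\be,v,\bx)$ of $V'$ with $\bx=(\be_2,\bx_0)$;
\item a family $\bu$ of $2n-2$ vectors completing it to a basis of $V$;
\item a triple $\bq$ in $\ker b$ with $\psi\bq=(\ii,\jj,\kk)$.
\end{itemize}
Then $(\Delta\bx,\bq)$ is a basis of $U'$. We show that both forms are
expressed by the number
\[
Q=(-1)^{n+1}\,\frac{w_V(\be,v,\bx)}{w_U(\Delta\bx,\bq)} .
\]

\subsection{First step: the volume form}
The form $\widehat\Omega_1$ has even degree, so the definitions give
\begin{align*}
(\widehat\Omega_1\wedge\widehat\Omega_2)(v,\bx_0)
&=(\Omega_1\wedge\Omega_2)(\be_1,\be_2,v,\bx_0)
=-(\Omega_1\wedge\Omega_2)(\be,v,\bx),\\
\widehat\Omega_S(\Delta\bx_0)
&=\Omega_S(-\Delta\be_2,\Delta\bx_0)=-\Omega_D(\Delta\bx,\bq).
\end{align*}
By~\eqref{E:omega}, $\omega^K_{[\rho]}(v)$ is $(-1)^n$ times the quotient of
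these two numbers. With~\eqref{E:scale} this is
\begin{equation}\label{E:first}
\omega^K_{[\rho]}(v)=f(\theta)\,Q .
\end{equation}

\subsection{Second step: the torsion form}
Modulo $2$ we have $\alpha=(1,1,0)$ for both complexes, while $\beta=(1,0,0)$
for $\mathscr X$ and $\beta=(0,1,0)$ for $\mathfrak X$. So the sign in front
of~\eqref{E:Tor} is $-1$ in both cases.

Put $\bxi=(\mu_1,a\bu)$, so that $(m^*,\bxi)$ is a basis of $\IR^{2n}$.
By~\eqref{E:Tor},
\[
\tau_0:=\Tor(\mathfrak X)=-\frac{\det(m^*,\bxi)}{\det(\delta'\bxi)}
=\frac{\det(m^*,\bxi)}{\det(\delta\bxi,bh)} .
\]
For the last equality, add all the other rows of $(\delta\bxi,bh)$ to the last
one, and use $\Sigma\delta=0$ and $\Sigma bh=-1$ (Lemma~\ref{L:Phi}). Moreover
$\tau_0=\pm1$. Indeed, we may compute it with a basis of $\ZZ^{2n}$ that starts
with $m^*$, and $\delta'$ maps the remaining vectors to a basis of $\ZZ^{2n-1}$
because $H^2(X;\ZZ)=0$.

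The map $y\mapsto(y(s_1),\dots,y(s_{2n-1}),\psi(y))$ on $U$ is block triangular
with rotations on the diagonal. So the determinant of a basis $\by$ of $W$
equals the determinant of $(\by,\bq)$ in $U$. Formula~\eqref{E:Tor} now reads
\begin{equation}\label{E:twisted}
\Tor(\mathscr X)=-\frac{\det(\be,v,\bx,\bu)}{\det(\Delta\bx,\Delta\bu,h,\bq)} .
\end{equation}
By~\eqref{E:V} and $m^*=\mu_1+\mu_2$, the numerator is
\[
w_V(\be,v,\bx)\,\det(\mu_1,\mu_2,a\bu)=-w_V(\be,v,\bx)\,\det(m^*,\bxi).
\]
In the denominator, move the three vectors $\bq$ past the $2n-1$ vectors
$(\Delta\bu,h)$, at the cost of a sign, and apply~\eqref{E:U}. Since
$(\eps,b\Delta\bu)=\delta\bxi$ by Lemma~\ref{L:axial}(1), the denominator is
\[
-(-1)^n\,w_U(\Delta\bx,\bq)\,\det(\delta\bxi,bh).
\]
Therefore $\Tor(\mathscr X)=\tau_0\,Q$, and~\eqref{E:tau} gives
\[
\tau^K_\rho(v)=\tau_0^2\,Q=Q .
\]
Together with~\eqref{E:first}, this proves the theorem.\qed

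\end{document}
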